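\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}

\title{Large complete subgraphs of balanced multipartite graphs\\ with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1975, Bollob\'as, Erd\H{o}s, and Szemer\'edi asked which minimum degree forces $K_{t+1}$ in an $r$-partite graph with parts of size $n$. For $t$ close to $r$, the answer was known when $r-t=O(\sqrt r)$ and when $r/(r-t)$ is essentially an even integer. We solve the problem asymptotically for all $t\ge(1-\eps)r$, where $\eps>0$ is an absolute constant, and for $r/(r-t)$ in an interval to the right of every even integer. The answer is governed by a one-dimensional packing constant. For a new two-parameter family of ratios $r/(r-t)$, which includes all large odd integers, we obtain the exact threshold for every $n$, subject to a divisibility condition on $r-t$.
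\end{abstract}

\section{Introduction}

Tur\'an's theorem~\cite{Turan} gives the minimum degree that forces a clique of a given order. The question is much harder when the host graph is multipartite with equal parts. This version goes back to Bollob\'as, Erd\H{o}s, and Szemer\'edi~\cite{BES}.

\begin{problem}\label{prob}
For $2\le t<r$, determine $f(n,r,t+1)$, the largest minimum degree of a $K_{t+1}$-free $r$-partite graph with parts of size $n$.
\end{problem}

After work of Graver (see~\cite{BES}) and Jin~\cite{Jin}, the case $t=r-1$ was solved by Haxell~\cite{Hax01}, Szab\'o and Tardos~\cite{ST}, and Haxell and Szab\'o~\cite{HS}. At the other end, Lo, Treglown, and Zhao~\cite{LTZ} solved the case $r\equiv-1\pmod t$ and, up to an additive constant, the case $r\ge(3t-1)(t-1)$. Kasugai~\cite{Kas1,Kas2} recently completed the case $t=3$. A companion question from~\cite{BES}, on complete tripartite subgraphs, was studied by Chen, He, Lo, Luo, Ma, and Zhao~\cite{CHLLMZ} and answered by Di Braccio and Illingworth~\cite{DI}.

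We work with complements. A \emph{partial independent transversal} (partial IT) is an independent set with at most one vertex in each part; it is an \emph{IT} if it misses no part. Let $\df(r,n,\Delta)$ be the least $D$ such that every $r$-partite graph with parts of size $n$ and maximum degree at most $\Delta$ has a partial IT missing at most $D$ parts. Then
\[
f(n,r,t+1)\ge(r-1)n-\Delta\quad\Longleftrightarrow\quad \df(r,n,\Delta)\ge r-t .
\]
Haxell's argument shows that $\df(r,n,\Delta)\le(1-\frac n{2\Delta})r$ for $n\le2\Delta$, and copies of the Szab\'o--Tardos graph attain this when $n/\Delta=2-1/k$ and $2k\mid r$. The closest earlier work is that of Haxell, Mittal, and Zhao~\cite{HMZ}. They determined $f(n,r,t+1)$ when $r\ge12(r-t)^2$, and when $r=q(r-t)+j$ with $q$ even and $0\le j\le\min\{q/4,\,r-t-1\}$. In these cases copies of the Szab\'o--Tardos graph remain extremal. They also determined $f(n,6,5)$, and found better constructions for larger $r-t$. However, when $r-t$ is linear in $r$, the known upper and lower bounds on $\df$ differed by a linear term for a general value of $n/\Delta$.

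We close this gap for all $n/\Delta$ near $2$, and near each value $2-1/k$. Call a finite family of intervals a \emph{cell} if its total length, less the length of its shortest member, is at most $1$. Suppose that $B$ intervals of length $y$ are to be cut into pieces and grouped into as few cells as possible. Let $\kappa(y)$ be the limit, as $B\to\infty$, of the number of cells divided by $B$. We will see that
\[
\frac y{1+y}\le\kappa(y)\le y-y^2+3y^3\quad(0<y\le1),\qquad \kappa\Big(\frac1j\Big)=\frac1{j+1}\quad(j\in\mathbb N).
\]
For $1<\nu<2$, put $d=2-\nu$, let $k$ be the integer with $kd<1\le(k+1)d$, and set
\[
w=2(1-kd),\qquad \psi=\max\left\{\frac1{2k+2},\ \frac{1-\kappa(w)}{2k}\right\}.
\]

\begin{theorem}\label{main}
There is an absolute constant $\eps_0>0$ with the following property. Let $\nu=n/\Delta\in(1,2)$ satisfy $w\le\eps_0$. Then
\[
\df(r,n,\Delta)\le\psi r\ \text{ for every }r,\qquad\text{and}\qquad \lim_{r,m\to\infty}\frac{\df(r,mn,m\Delta)}r=\psi .
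\]
\end{theorem}

Since $w\le2d$, the theorem covers every $\nu\ge2-\eps_0/2$ below $2$, and for $\nu\ge2$ Haxell's theorem gives $\df=0$. Thus it solves Problem~\ref{prob} asymptotically for $t\ge(1-\eps)r$. It also covers an interval to the right of $2-1/k$ for every $k\ge1$. As there is no error term in the upper bound, it yields exact results too.

\begin{corollary}\label{cor}
Let $q\ge2$ be even and let $\frac r{r-t}=q(1+x)$, where $0\le x<\min\{2/q,\eps_0\}$. Then for every $n$,
\[
f(n,r,t+1)\le(r-1)n-\left\lceil\frac{qn}{2q-2+x}\right\rceil .
\]
Equality holds if $x=1/j$ for an integer $j$ dividing $r-t$.
\end{corollary}

Every sufficiently large ratio $r/(r-t)$ has this form. For example, if $r=(q+1)(r-t)$ with $q$ even and large, and $q\mid r-t$, then
\[
f(n,r,t+1)=(r-1)n-\left\lceil\frac{q^2n}{2q^2-2q+1}\right\rceil .
\]
This differs from the Haxell--Szab\'o value, which has the same ratio and $r-t=1$. The graphs that give equality in Corollary~\ref{cor} are essentially those of~\cite[Section~2]{HMZ}; what is new is the upper bound. Our proof gives $\eps_0=10^{-11}$, and it leaves the other values of $\nu$ open.

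\subsection{Notation}
Throughout, $n,\Delta,d,k,w,\psi$ are as in Theorem~\ref{main}. The \emph{weight} of a vertex set $X$ is $\mu(X)=|X|/\Delta$. So parts have weight $2-d$, and neighborhoods have weight at most $1$. We write $N(X)=\bigcup_{x\in X}N(x)$, and say that $X$ \emph{avoids} $Y$ if $X\cap Y=\emptyset$. For a set $S$ of parts, $V_S$ is their union.

A \emph{frame} on $S$ is an induced matching $F$ in $V_S$ that becomes a spanning tree on $S$ when each part is contracted. These are the induced matching configurations of~\cite{HS}. Deleting an edge $uv$ of $F$ splits $S$ into two \emph{halves} $S_u$ and $S_v$, containing the parts of $u$ and $v$ respectively. For $x\in V_S$, let $F[x]$ consist of the end of each edge of $F$ that is farther in the tree from the part of $x$. It is a partial IT that misses only that part of $S$. Suppose that $uv\in F$ and that $v$ is the only neighbor of $x\in V_S$ in $V(F)$. The following facts are immediate.
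\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $x\in V_{S_v}$, then $F[x]\cup\{x\}$ is an IT of $S$. If $x\in V_{S_u}$, then replacing $u$ by $x$ gives a frame.
\item\label{F2} Let $x\in V_{S_u}$, and let $x'\in V_{S_v}$ have $u$ as its only neighbor in $V(F)$. If $x$ and $x'$ are not adjacent, then $V(F)\cup\{x,x'\}$ contains an IT of $S$.
\end{enumerate}

\subsection{Organization of paper}
Section~\ref{sec:upper} contains the proof of the upper bound in Theorem~\ref{main}. In Section~\ref{sec:cons} we describe the matching constructions and deduce Corollary~\ref{cor}.

\section{Proof of the upper bound in Theorem~\ref{main}}\label{sec:upper}

Fix $\eps_0=10^{-11}$, $\eta=10^{-8}$, $\sigma=10^{-4}$ and $\theta=10^{-2}$. We prove a statement that is better suited to induction.

\begin{theorem}\label{strong}
Let $w\le\eps_0$, and let $G$ be $r$-partite with parts of size $n$ and maximum degree at most $\Delta$. For every $Z\subseteq V(G)$, the graph $G-Z$ has a partial IT missing at most $\psi r+\mu(Z)$ parts.
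\end{theorem}

Here is an outline. A block is a set of about $2/d$ parts that is almost filled by complete bipartite graphs, as in the Szab\'o--Tardos graph. To meet all its parts, one must use one of its few remaining vertices. In a minimal counterexample, these vertices split into nearly isolated cliques, which behave like cells, and a remainder on which a greedy algorithm does well enough. For the parts outside blocks we use an alternating forest, and improve Haxell's count by a constant for each missed part.

The main difficulty is that optimal blocks and cliques can have spare degree, and we cannot afford to delete their outside neighbors. We therefore postpone the choices inside them, and let them enter the alternating forest as additional parts.

\subsection{Preliminaries}

For a list $\mathbf y$ of lengths, define $\kappa(\mathbf y)$ as before, using $B$ copies of the whole list. The limit exists by subadditivity.

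\begin{lemma}\label{pack}
The function $\kappa$ does not decrease when an entry is enlarged or cut in two. It satisfies $\kappa(\mathbf y,\mathbf y')\le\kappa(\mathbf y)+\kappa(\mathbf y')$, and is multiplied by $B$ when the list is repeated $B$ times. Moreover, $\kappa(y)\le y$, $\kappa(1/j)=1/(j+1)$ for $j\in\mathbb N$, and $\frac y{1+y}\le\kappa(y)\le y-y^2+3y^3$ for $0<y\le1$.
\end{lemma}
\begin{proof}
A cell remains a cell when a member is shortened or removed. The first assertions follow from this and the definition. Any family of total length at most $1$ is a cell, so $\kappa(y)\le y$. A cell of pieces of length at most $y$ has total length at most $1+y$, which gives the lower bound. Since $j+1$ intervals of length $1/j$ form a cell, $\kappa(1/j)=1/(j+1)$. For $j=\lceil1/y\rceil$ we get $\kappa(y)\le\frac1{j+1}+y-\frac1j$, and $\frac1{j(j+1)}\ge y^2\frac{(j-1)^2}{j(j+1)}\ge y^2(1-3y)$.
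\end{proof}

In particular,
\begin{equation}\label{psi}
\frac{(1-w)d}2\le\frac{1-w}{2k}\le\psi\le\frac1{2k}.
\end{equation}

Next we put Haxell's alternating argument~\cite{Hax95,Hax01} in the form that we need. Let $H$ be a multipartite graph. A \emph{state} consists of a vertex set $K$ and a set of \emph{open} parts that admit a \emph{solution}, that is, an IT of the open parts with no neighbor in $K$. For $x$ outside the open parts, let $b(x)$ be the least number of neighbors of $x$ in a solution. A part that is not open is \emph{closed} if each of its vertices $x$ has a neighbor in $K$ or has $b(x)\ge1$.

To \emph{expand} at a vertex $x$ with $b(x)\ge1$, take a solution containing $b(x)$ neighbors of $x$, and add $x$ (the \emph{center}) and these neighbors (the \emph{leaves}) to $K$. To \emph{fix} a vertex of a solution, add it to $K$ as a leaf with no center. In both operations the parts of the leaves cease to be open.

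\begin{lemma}\label{hax}
\begin{enumerate}[label={\rm(\alph*)}]
\item Both operations produce a state in which closed parts remain closed. The parts of the leaves of an expansion become closed.
\item If $H$ has no IT, but has an IT of all parts except $V_1$, then there are a set $M\ni V_1$ of parts and a set $Q\subseteq V_M$ with $|Q|\le2(|M|-1)$ and $V_M\subseteq N(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Removing the new leaves from the chosen solution gives a solution of the new state. Conversely, any new solution together with the new leaves is an old solution. So closed parts remain closed. Suppose that after an expansion at $x$, a vertex $x'$ in the part of a new leaf $y$ has no neighbor in $K$ and none in some solution. That solution, together with $x'$ and the new leaves other than $y$, is an old solution containing fewer neighbors of $x$ than was possible. This proves (a).

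For (b), start with $K=\emptyset$ and all parts but $V_1$ open, and expand as long as possible. Let $M$ be the set of parts that are not open, and let $Q=K$.
\end{proof}

The next lemma is close to the analysis of unions of complete bipartite graphs in~\cite{HS}, and to the structure of minimal unsatisfiable formulas of deficiency one~\cite{DDK}. A \emph{biclique} is a complete bipartite subgraph with nonempty sides, not necessarily induced. A \emph{selection} from disjoint bicliques consists of one edge from each.

\begin{lemma}\label{split}
Let $H$ have $s$ parts and be the disjoint union of $s-1$ bicliques, and suppose that every selection is a frame. Then $H$ has no IT. If $s\ge2$, the parts can be divided into $S_1$ and $S_2$ so that one biclique has a side in each of $V_{S_1}$ and $V_{S_2}$, and $|S_i|-1$ of the others lie in $V_{S_i}$ for $i=1,2$.
\end{lemma}
\begin{proof}
Fix a selection $F$. For $e,e'\in F$ write $e\to e'$ if a side of the biclique of $e'$ meets both halves of $F-e$. We never have $e\to e$, since that would give a disconnected selection.

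Suppose that $e_1\to\dots\to e_m\to e_1$ is a shortest directed cycle. Each $e_i$ has an end $u_i$, and a vertex $x_i$ in the same side, such that the tree path between their parts uses $e_{i-1}$. By minimality this path uses no other $e_j$. Contract all edges of the tree except $e_1,\dots,e_m$. Then $e_{i-1}$ joins the node of $u_i$ to the node of $x_i$. So the nodes of $u_1,\dots,u_m,u_1$ trace a closed walk using each edge at most once, and hence they coincide. Replacing every $u_i$ by $x_i$ now isolates this node, a contradiction.

Thus some $e$ has no outgoing arc, and its halves are the required $S_1,S_2$. An IT avoids one side of the biclique of $e$, say the side in $V_{S_1}$. It then contains an IT of the system of bicliques inside $V_{S_1}$. This is impossible by induction, as there are no vertices when $s=1$.
\end{proof}

\subsection{Blocks}

Let $(G,Z)$ be a counterexample to Theorem~\ref{strong} with $r$ minimal. From now on all vertices and neighborhoods are taken in $G-Z$. Let $z_S$ be the weight of $Z$ in the parts of $S$, so that $\mu(V_S)=|S|(2-d)-z_S$. If $S\ne\emptyset$ and $I\subseteq V_S$ is a partial IT missing $m$ parts of $S$, then
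\begin{equation}\label{R}
m+\mu(N(I)\setminus V_S)>\psi|S| .
\end{equation}
Otherwise we could delete the parts of $S$, add $N(I)\setminus V_S$ to $Z$, and apply minimality.

A \emph{block} is a set $S$ of $s$ parts with $|sd-2|\le\eta$, such that $V_S$ contains $s-1$ disjoint bicliques of total weight at least $2(s-1)-\eta$, some selection from which is a frame on $S$. Choose these bicliques so that their union $C_S$, the \emph{core}, is as large as possible. The \emph{reserve} of $S$ is $U_S=V_S\setminus C_S$. Every side has weight at most $1$. So, using also \eqref{psi},
\begin{equation}\label{res}
2-sd\le\mu(U_S)+z_S\le2\eta,\qquad \psi s\ge1-\eta .
\end{equation}

An edge that has an end in $C_S$ and belongs to none of the bicliques is \emph{stray}. If $A,A^*$ are the sides of a biclique, then the stray neighbors of a vertex of $A$ have weight at most $1-\mu(A^*)$. Hence a set with at most one vertex in each side has stray neighbors of total weight at most $\eta$. A selection is \emph{clean} if it spans no stray edge. Given a subset of weight more than $\eta$ in each side, we can greedily choose a clean selection inside these subsets.

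A \emph{near-transversal} of $S$ is a partial IT in $C_S$ that misses exactly one part of $S$ and has at most one vertex in each side. A \emph{completion through} $x\in U_S$ is an IT of $S$ consisting of $x$ and a near-transversal.

\begin{lemma}\label{block}
Let $S$ be a block and let $Y$ be a vertex set.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every clean selection is a frame.
\item If $\mu(Y\cap C_S)\le3/2$, then some near-transversal avoids $Y$.
\item If $\mu(Y\cap C_S)\le1/8$ and $x\in U_S\setminus Y$, then some completion through $x$ avoids $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $F$ be a selection that is a frame, let $uv\in F$, and let $x$ lie in the side of $u$ and have no stray neighbor in $V(F)$. By \eqref{R} and \eqref{res}, $V(F)\cup\{x\}$ contains no IT of $S$. So by \ref{F1}, replacing $u$ by $x$ gives a frame. Now let $F_0$ be the frame in the definition of a block, and let $F$ be any clean selection. Choose a clean selection $F'$ avoiding the stray neighbors of both. We can pass from $F_0$ to $F'$, and then to $F$, one vertex at a time.

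(b) At most one side meets $Y$ in weight more than $3/4$. Take a clean selection $F$ avoiding $Y$, except possibly at one vertex $u$. Then $F[u]$ is as required.

(c) We show that $\mu(N(x)\cap A^*)<3/4$ for every side $A^*$. Suppose not. By maximality of the core, $x$ has a non-neighbor $x'\in A^*$. Choose a clean selection $F$ that avoids the stray neighbors of $x'$ and meets $N(x)$ only in its vertex in $A^*$. By \ref{F1} and \ref{F2}, $V(F)\cup\{x,x'\}$ contains an IT of $S$. Its neighbors outside $V_S$ have weight at most $1/4+2\eta$, contrary to \eqref{R}. It follows that some clean selection $F$ avoids $Y\cup N(x)$, and we take $F[x]\cup\{x\}$.
\end{proof}

Fix a maximal family $\mathcal S$ of pairwise disjoint blocks. From now on a block means a member of $\mathcal S$, unless we say otherwise. The remaining parts form a set $R$; these parts and their vertices are \emph{loose}.

\begin{lemma}\label{pair}
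Let $S\ne S'$ be blocks, $x\in U_S$ and $x'\in U_{S'}$. Then $\mu(N(x')\cap V_S)<4\eta$. If $x$ and $x'$ are not adjacent, then $\mu(N(x)\cap N(x'))<4\eta$.
\end{lemma}
\begin{proof}
Take a completion $I'$ through $x'$, and a near-transversal of $S$ avoiding $N(I')$. Applying \eqref{R} to their union gives $2-\mu(N(x')\cap V_S)+2\eta>2-2\eta$, which is the first claim. For the second, the first claim lets us take a completion $I$ through $x$ avoiding $N(x')$, and then a completion through $x'$ avoiding $N(I)$. Now \eqref{R} gives $2-\mu(N(x)\cap N(x'))+2\eta>2-2\eta$.
\end{proof}

A block $S$ is \emph{standard} if $|S|=2k$, or if $|S|=2k+1$ and $w>1/(2k+1)$. In the first case $\mu(U_S)+z_S\ge w$ by \eqref{res}. The second case needs a parity argument, which we give in Section~\ref{sec:odd}.

\begin{lemma}\label{odd}
A standard block $S$ with $2k+1$ parts has $\mu(U_S)+z_S\ge w/2$.
\end{lemma}

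\subsection{Clusters and the proof of Theorem~\ref{strong}}

A \emph{cluster} is a set $P$ of reserve vertices with $\mu(P)\ge1-\sigma$, in which any two vertices from different blocks are adjacent. Fix a family $\mathcal P$ of disjoint clusters whose union is as large as possible, and let $W_0$ be the set of reserve vertices outside this union.

The \emph{pieces} of $P\in\mathcal P$ are the nonempty sets $P\cap U_S$. Denote their weights by $y_i\le2\eta$. A vertex in the $i$th piece has neighbors of weight at most $1-\mu(P)+y_i$ outside $P$. In particular, the $y_i$ are the lengths in a cell. Let $\mathbf y$ list the weights of the pieces in standard blocks, let $y'$ be the total weight of the other pieces, and put
\[
v(P)=\kappa(\mathbf y)+0.9y',\qquad a_P=\mu(P)-1,\qquad \bar y_P=\frac1{\mu(P)}\sum_iy_i^2 .
\]

\begin{lemma}\label{value}
Every $P\in\mathcal P$ satisfies $1-v(P)\ge\max\{0,\,0.9\bar y_P-a_P\}$. Moreover,
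\[
\sum_{S\in\mathcal S}(1-\psi|S|-z_S)\le\sum_{P\in\mathcal P}v(P)+\mu(W_0).
\]
\end{lemma}
\begin{proof}
Put $c(y)=y-y^2+3y^3$. For $y\le2\eta$ we have $0.95y\le c(y)\le y-0.99y^2$. So $v(P)\le\sum c(y_i)\le\mu(P)-0.9\bar y_P$. If $y'=0$, then $v(P)\le1$ because the pieces form a cell. Otherwise let $y$ be the least $y_i$. As $c(y_i)/y_i\le c(y)/y$ and $\mu(P)\le1+y$, we get $v(P)\le(1+y)(1-y+3y^2)-0.05y\le1$.

Let $B_0$ and $B_1$ be the numbers of standard blocks with $2k$ and $2k+1$ parts. We have $1-2k\psi\le\kappa(w)$ and $1-(2k+2)\psi\le0$, and hence $1-(2k+1)\psi\le\kappa(w)/2$. So the sum of $1-\psi|S|$ over standard blocks is at most $(B_0+B_1/2)\kappa(w)$. By Lemmas~\ref{pack} and~\ref{odd}, this is at most $\kappa$ of the list of the numbers $\mu(U_S)+z_S$ for standard $S$. Cut each entry according to the clusters, $W_0$ and $Z$, and apply Lemma~\ref{pack} again. This gives the share of the standard blocks in the required inequality.

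It remains to check that $1-\psi s\le0.9(\mu(U_S)+z_S)$ for any other block $S$, where $s=|S|$. If $s>2k$, then $\psi s\ge1$ by \eqref{psi} and the definition of $\psi$. If $s=2k-i$ with $i\ge1$, then $2-sd=w+id$, so $d\le\eta$ and $\psi\le0.6d$. Using $w\le2d$, we obtain $1-\psi s\le w+0.6id\le0.9(w+id)$, and \eqref{res} applies.
\end{proof}

An \emph{item} is a loose vertex, or a near-transversal or completion of a block. Two items \emph{conflict} if they are completions of the same block, or if they are joined by an edge and do not lie in the same block.

A \emph{gadget} is a member of $\mathcal S$ or $\mathcal P$. The \emph{options} of a block are its near-transversals. The options of a cluster are the completions through its vertices.

The \emph{shadow} of a loose vertex $x$ is $N(x)$, and that of a near-transversal $g$ of $S$ is $N(g)\setminus V_S$. The shadow of a completion $g$ of $S$ is $(N(g)\setminus V_S)\cup U_S$, with $P$ removed if $g$ is an option of $P\in\mathcal P$. An item that avoids the shadow of $g$ does not conflict with $g$, unless both are options of one cluster. The shadow of any option has weight at most $\sigma+5\eta\le2\sigma$.

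Define the \emph{load} of a vertex set $Y$ on a block $S$ and on a cluster $P$ by
\[
\ell_S(Y)=\tfrac23\mu(Y\cap C_S),\qquad
\ell_P(Y)=\mu(Y\cap P)+8\sum_{S\in\mathcal S}\mu(P\cap U_S)\,\mu(Y\cap C_S).
\]
Put $c_S=1$ and $c_P=\mu(P)$. Lemma~\ref{block} and \eqref{res} give the following.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $\ell_\Gamma(Y)<c_\Gamma$, then the gadget $\Gamma$ has an option avoiding $Y$.
\item\label{L2} $\sum_\Gamma\ell_\Gamma(Y)$ is at most the weight of the vertices of $Y$ in cores and clusters.
\item\label{L3} For every vertex $x$, we have $\ell_S(N(x))\le2/3$ and $\ell_P(N(x))\le\mu(N(x)\cap P)+16\eta$.
\end{enumerate}

\begin{lemma}\label{gad}
Given any set of gadgets on each of which $Y$ has load at most $2\theta$, we can choose one option for each so that these options avoid $Y$ and do not conflict.
\end{lemma}
\begin{proof}
Otherwise apply Lemma~\ref{hax}(b) to a minimal set of gadgets for which this fails, with the options avoiding $Y$ as vertices and the conflicts between different gadgets as edges. We obtain $M$ and $Q$ with $|Q|<2|M|$. By \ref{L2}, the shadows of $Q$ put load at most $4\sigma$ on some gadget of $M$. By \ref{L1}, this gadget has an option avoiding $Y$ and these shadows. That option has no neighbor in $Q$, a contradiction.
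\end{proof}

The theorem follows from two further lemmas, proved in Sections~\ref{sec:greedy} and~\ref{sec:loose}.

\begin{lemma}\label{greedy}
There is a conflict-free family $\mathcal I_0$, consisting of $m$ completions through vertices of $W_0$ and one option for each of $p$ gadgets, with the following properties. The union $Y_0$ of its shadows has load at least $\theta$ on these $p$ gadgets and less than $\theta$ on all others, and
\[
\mu(W_0)+0.6\,\mu(Y_0\setminus W_0)\le m+4\sigma p .
\]
\end{lemma}

\begin{lemma}\label{loose}
Without creating a conflict, we can add to $\mathcal I_0$ an option for each remaining gadget and a vertex from all but $D$ of the loose parts, where
\[
D\le\psi|R|+z_R+0.6\,\mu(Y_0\setminus W_0)+\sum_{P\in\mathcal P}(1-v(P))-4\sigma p .
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{strong}}]
Take the family given by Lemma~\ref{loose}. It contains completions of $m+|\mathcal P|$ different blocks. Use these, the chosen near-transversals of the other blocks, and the chosen loose vertices. They form a partial IT that misses $|\mathcal S|-|\mathcal P|-m+D$ parts. By Lemmas~\ref{value}, \ref{greedy} and~\ref{loose}, this number is at most $\psi r+\mu(Z)$. This contradicts the choice of $(G,Z)$.
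\end{proof}

\subsection{Proof of Lemma~\ref{odd}}\label{sec:odd}

Let $s=2k+1$ and $\lambda=\mu(U_S)+z_S$, and suppose that $\lambda<w/2$.

We first show that $C_S$ contains no IT of $S$. We have $2(s-1)-\mu(C_S)=sd-2+\lambda<d-w/2$, and this bounds the weight of the stray neighbors of any core vertex. So the stray neighbors of an IT $I\subseteq C_S$ have weight less than $sd-sw/2<1.6$. By \eqref{R}, those outside $V_S$ have weight more than $0.9$. Hence those inside $V_S$ have weight less than $0.7$, and some clean selection $F$ avoids them. The graph induced by $I\cup V(F)$ is then a disjoint union of $s-1$ bicliques, all of whose selections are clean. Lemmas~\ref{block}(a) and~\ref{split} show that it has no IT, which is absurd.

Let $G^\circ$ be obtained from $G[C_S]$ by deleting all stray edges. We claim that $G^\circ$ has no IT either. Here we adapt the use of critical edges in~\cite{HS}. If the claim fails, there are a graph $G'$ with $G^\circ\subseteq G'\subseteq G[C_S]$ and a stray edge $xy$ of $G'$ such that $G'$ has no IT but $G'-xy$ has one. This IT contains $x$ and $y$.

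Delete $N_{G'}(x)\cup N_{G'}(y)$ from $G'$ and merge the parts of $x$ and $y$, ignoring edges inside the merged part. The resulting graph has an IT of all parts except the merged one. It has no IT, since $x$ or $y$ would extend one to an IT of $G'$. Apply Lemma~\ref{hax}(b), undo the merging, and add $x,y$ to the dominating set. We obtain $M\subseteq S$ and $Q\ni x,y$ with $|Q|\le2(|M|-1)$ and $C_S\cap V_M\subseteq N(Q)$. Comparing weights gives $|M|d\ge2-\lambda>2kd$, so $M=S$.

No two vertices of $Q$ lie in the same side, as otherwise $\mu(N(Q))\le2(s-1)-(1-\eta)<\mu(C_S)$. Let $A$ be the side of $x$. The opposite side $A^*$ was deleted and does not contain $y$, so $Q$ avoids $A^*$. Therefore every vertex of $A$ is a stray neighbor of $Q$. But these have weight at most $\eta$. This proves the claim.

Starting from one frame and using \ref{F1} in $G^\circ$, we see that every selection is a frame in $G^\circ$. Lemma~\ref{split} now gives a set $S_1$ of at most $k$ parts with $|S_1|(2-d)-\lambda\le\mu(C_S\cap V_{S_1})\le2|S_1|-1$. Hence $\lambda\ge1-kd=w/2$, a contradiction.\qed

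\subsection{Proof of Lemma~\ref{greedy}}\label{sec:greedy}

We build the family in rounds, using a potential of Caro--Wei type. Let $Y$ be the union of the current shadows. A gadget is \emph{settled} once one of its options has been chosen. At the start of each round, every unsettled gadget will have load less than $\theta$. Let $W$ be the set of vertices of $W_0\setminus Y$ in unsettled blocks. Put $h(x)=\mu(N(x)\cap W)$ and
\[
\Phi=\frac1\Delta\sum_{x\in W}\frac{5-h(x)}4-0.6\,\mu(Y\setminus W_0).
\]
Initially $\Phi\ge\mu(W_0)$. Removing a set $X$ from $W$ lowers the first term by at most $\frac54\mu(X)$.

If $W=\emptyset$, stop. Otherwise choose $x\in W$ with $h=h(x)$ least, and add a completion through $x$ that avoids $Y$; it exists by Lemma~\ref{block}(c). Its shadow contains $x$ and $X=N(x)\cap W$, and has weight at most $3\eta$ outside $N(x)$.

For $P\in\mathcal P$, the set $P\cup\{x\}$ is not a cluster. So $x$ has a non-neighbor in $P$ in another block, and Lemma~\ref{pair} gives $\mu(N(x)\cap P)<6\eta$. By this and Lemma~\ref{pair} again, each load increases by less than $30\eta$. Use Lemma~\ref{gad} to choose provisional options for all unsettled gadgets. As long as some unsettled gadget has load at least $\theta$, add its provisional option to the family and update $Y$. This ends the round.

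Settling a gadget lowers $\Phi$ by at most $\frac54(2\sigma+2\eta)+1.2\sigma\le4\sigma$. It is therefore enough to show that the completion through $x$ lowers $\Phi$ by at most $1$.

Let $\beta\Delta^2$ be the number of nonadjacent ordered pairs in $X\times X$. By the choice of $x$, at least $(2h^2-(h^2-\beta))\Delta^2$ adjacent ordered pairs in $W\times W$ have a member in $X$. So removing $X$ lowers the first term of $\Phi$ by at most $(5h-h^2-\beta)/4\le h+(1-h-\beta)/4$. The weight of $Y\setminus W_0$ grows by at most $1-h+3\eta$. In total, $\Phi$ falls by at most
\[
1-0.15(1-h)-\beta/4+6\eta .
\]
If this exceeds $1$, then $1-h<40\eta$ and $\beta<24\eta$. Consider the vertices of $X$ whose non-neighbors in $X$ have weight at most $1/4$. They have weight at least $h-4\beta>1-\sigma$, and any two of them have common neighbors of weight at least $h-1/2$. By Lemma~\ref{pair} they form a cluster inside $W_0$, contrary to the choice of $\mathcal P$.\qed

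\subsection{Proof of Lemma~\ref{loose}}\label{sec:loose}

Define an auxiliary graph $H$. Its parts, which we call \emph{classes}, are the loose parts and the gadgets not settled by $\mathcal I_0$. Its vertices are the loose vertices and the options of these gadgets that avoid $Y_0$. Its edges are the conflicts between different classes. By Lemma~\ref{gad}, $H$ has a partial IT meeting every gadget class. Let $D$ be the least number of loose parts missed by such a partial IT. We must bound $D$.

A \emph{forest} consists of $D$ disjoint sets $T$ of loose parts, called \emph{trees}, with frames $F_T$ avoiding $Y_0$. We require that $F=\bigcup_TF_T$ is an induced matching, and that all classes outside the trees have an IT in $H$ with no neighbor in $V(F)$. There is a forest with $F=\emptyset$. Choose a forest with $|F|$ maximal and, subject to this, with
\begin{equation}\label{own}
\sum_T\mu\big(N(V(F_T))\cap V_T\big)\quad\text{minimal.}
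\end{equation}

We run the procedure of Lemma~\ref{hax} in $H$, starting with $K=V(F)$ and the classes outside the trees open. Let $Y$ be the union of $Y_0$ and the shadows of the current members of $K$. A class is \emph{active} if it lies in a tree or contains a leaf of an expansion. Some loose vertices will be \emph{discarded}, which only means that we stop considering them as centers.

While an active class contains an undiscarded item $x$ with $b(x)\ge1$, take a solution attaining $b(x)$. Expand at $x$, unless $x$ is a loose vertex whose only neighbor in this solution is an option $g$ of a gadget $\Gamma$. In that case apply the first of the following rules that is applicable.
\begin{enumerate}[label=(\roman*)]
\item If $\ell_\Gamma(Y\cup N(x))<c_\Gamma$, take an option $g'$ of $\Gamma$ avoiding $Y\cup N(x)$, and expand at $x$. Now $\Gamma$ is closed and $g'$ has no neighbor in $K$, so $b(g')\ge1$. Expand at $g'$.
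\item If $\ell_\Gamma(Y)\ge\theta$, fix $g$.
\item Discard $x$, and charge it to $\Gamma$.
\end{enumerate}
Each step reduces the number of open classes or discards a vertex, so the procedure ends. From now on $K$ and $Y$ have their final values. Put $L=\sum_\Gamma\ell_\Gamma(Y)$ and $L_0=\sum_\Gamma\ell_\Gamma(Y_0)$, with the sums over all gadgets.

Every undiscarded item of an active class now has $b=0$. Active classes outside the trees are closed, so their undiscarded items have neighbors in $K$. In particular, \ref{L1} shows that $\ell_\Gamma(Y)\ge1-\sigma$ for every active gadget $\Gamma$.

\begin{claim}\label{disc}
The total weight $\xi$ of the discarded vertices satisfies $0.51\xi\le\sum_P(1-v(P))+0.07L$.
\end{claim}
\begin{proof}
Suppose that $x$ was charged to $\Gamma$. By \ref{L3}, $\Gamma$ is a cluster $P$, and $\mu(N(x)\cap P)\ge0.98\mu(P)$. Since $\ell_P(N(x))\le1$, we also have $\ell_P(Y)\ge a_P$. Counting the edges that leave $P$, the vertices charged to $P$ have weight at most
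\[
\frac{\sum_iy_i(y_i-a_P)}{0.98\mu(P)}=\frac{\bar y_P-a_P}{0.98}.
\]
Lemma~\ref{value} gives $1-v(P)\ge0.6(0.9\bar y_P-a_P)$. Hence $0.53(\bar y_P-a_P)\le1-v(P)+0.07a_P\le1-v(P)+0.07\ell_P(Y)$. Sum this over the clusters that were charged.
\end{proof}

Let $E$ be the sum of the weights of the shadows of the members of $K$, with options counted twice. Let $a$ be the number of loose leaves.

\begin{claim}\label{cost}
$E\le2|F|+2a+0.6L$.
\end{claim}
\begin{proof}
A loose vertex contributes at most $1$ to $E$, and an option at most $4\sigma$. Give each loose leaf an allowance of $2$, and each option that is a leaf an allowance of $0.6$ times the load on its gadget. A fixed option has allowance at least $0.6\theta$, and pays for itself. A leaf of an expansion pays for itself and retains at least $1$ if it is loose, and at least $0.58$ otherwise. What the leaves retain pays for their center, except in the first expansion of rule (i). There the two expansions together have at least two leaves, and $1.16\ge1+4\sigma$ pays for both centers.
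\end{proof}

Call a loose vertex \emph{lost} if it lies in $Y_0$ or was discarded. Call a vertex of a tree \emph{marked} if it is lost, or lies in the shadow of an option in $K$, or is adjacent to two loose vertices of $K$. For a tree $T$, let $m_T$ be $z_T$ plus the weight of its marked vertices.

\begin{claim}\label{tree}
Every unmarked vertex of a tree $T$ has exactly one neighbor in $K$, and this neighbor lies in $V(F_T)$. Moreover, $|T|d-2+2m_T\ge\eta/2$.
\end{claim}
\begin{proof}
Let $x\in V_T$ be unmarked. It has at most one neighbor in $K$, and that neighbor is loose. As $b(x)=0$, some final solution contains no neighbor of $x$. Adding all leaves to it gives an IT $J_x$ of the classes outside the trees. This IT has no neighbor in $V(F)$, and any neighbor of $x$ in it is a leaf.

If $x$ is adjacent to a leaf $y$, then adding $xy$ to $F_T$ gives a forest with more edges. So $x$ has no neighbor in $J_x$. Suppose that it has none in $V(F_T)$ either. In each other tree $T'$ choose a set $F_{T'}[u]$, taking $u$ to be the neighbor of $x$ if $T'$ contains one. These sets, $J_x$ and $F_T[x]\cup\{x\}$ form a partial IT that misses only $D-1$ loose parts. This contradiction proves the first statement.

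Put $s=|T|$. For $v\in V(F_T)$, let $A(v)$ be the set of unmarked neighbors of $v$ in $V_T$. These sets partition the unmarked vertices of $T$, so
\[
0\le\sum_{v\in V(F_T)}\big(1-\mu(A(v))\big)=sd-2+m_T .
\]
Suppose that the second statement fails. Then $m_T<\eta/2$ and $|sd-2|<\eta/2$, and the displayed sum is less than $\eta$. In particular, the neighbors of $V(F_T)$ outside $V_T$ have weight less than $\eta$.

Let $uv\in F_T$ and $x\in A(v)$. If $x$ were in the half of $v$, then \ref{F1} and $J_x$ would again give a partial IT missing only $D-1$ loose parts. So $x$ lies in the half of $u$, and replacing $u$ by $x$ gives another forest. Consider the vertices of $V_T$ with no neighbor in $V(F_T)\setminus\{u\}$; they include $A(u)$. By \eqref{own}, $x$ is adjacent to at least as many of them as $u$ is. Hence $\mu(N(x)\setminus V_T)\le1-\mu(A(u))<\eta$. The same holds for each $x'\in A(u)$, with the roles of $u$ and $v$ exchanged.

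If $x$ and $x'$ were not adjacent, then \ref{F2} would give an IT of $T$ whose neighbors outside $V_T$ have weight less than $3\eta$. This contradicts \eqref{R}, as $\psi s\ge1-\eta$. So $A(v)\cup\{u\}$ and $A(u)\cup\{v\}$ are the sides of a biclique. These $s-1$ bicliques and the frame $F_T$ show that $T$ satisfies the definition of a block, contrary to the maximality of $\mathcal S$.
\end{proof}

Let $R'$ be the set of active loose parts, and put $\rho=|R'|=D+|F|+a$. Let $\Lambda$ be $z_{R'}$ plus the weight of the lost vertices in $V_{R'}$. Let $\omega$ be the weight of the marked vertices that are not lost. Every vertex of $V_{R'}$ that is not lost is counted in $E$, and is counted at least twice if it is marked. By \ref{L2}, the vertices of blocks contribute at least $L-L_0$. So $E\ge\rho(2-d)-\Lambda+\omega+L-L_0$, and Claim~\ref{cost} gives
\begin{equation}\label{one}
\rho d+\Lambda+L_0-0.4L\ge2D+\omega .
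\end{equation}
Summing Claim~\ref{tree} over the trees gives
\begin{equation}\label{two}
\rho d+2\Lambda+2\omega\ge(2+\eta/2)D .
\end{equation}
Add $0.99$ times \eqref{one} to $0.01$ times \eqref{two}, and divide by $2+\eta/200$. Since $w\le\eps_0$, \eqref{psi} gives $d/(2+\eta/200)\le\psi$. Therefore
\[
D\le\psi|R|+0.51(\Lambda+L_0)-0.19L .
\]
By \ref{L2}, $\Lambda+L_0\le z_R+\mu(Y_0\setminus W_0)+\xi$. The lemma now follows from Claim~\ref{disc} and $0.12L\ge0.12\,\theta p\ge4\sigma p$.\qed

\section{Constructions and the proof of Corollary~\ref{cor}}\label{sec:cons}

The building block is the graph of Szab\'o and Tardos~\cite{ST}, with two parts adjusted in size.

\begin{construction}\label{c1}
Let $\Delta\le n\le2\Delta$ and $h\ge1$. Take disjoint sets $A_1,\dots,A_{h-1}$, $B_1,\dots,B_h$ of size $\Delta$, and join $A_i$ completely to $B_i$ for $i<h$. For $i<h$, let $V_i$ consist of $A_i$ and $n-\Delta$ vertices of $B_{i+1}$, and let $V_h$ consist of all other vertices. Take two copies of this graph and join the two copies of $B_h$ completely. Finally, bring both copies of $V_h$ to size $n$ by deleting vertices or adding isolated vertices. Call the result $G_h$, and call the added vertices its reserve.
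\end{construction}

The graph $G_h$ has $2h$ parts and maximum degree at most $\Delta$. Its reserve has size $\max\{0,\,2hn-(4h-2)\Delta\}$. Every IT of $G_h$ uses a reserve vertex. Indeed, suppose that an IT does not. In one of the two copies it avoids $B_h$. So it meets $A_{h-1}$, avoids $B_{h-1}$, meets $A_{h-2}$, and so on. It therefore avoids every $B_i$ and misses $V_h$, a contradiction.

The next construction is a general form of those in~\cite[Section~2]{HMZ}.

\begin{construction}\label{c2}
Take $B$ disjoint copies of $G_h$, and divide the union of their reserves into $c$ groups. Within each group, join every two vertices that come from different copies.
\end{construction}

A partial IT of this graph uses reserve vertices of at most $c$ copies, so it misses at least $B-c$ parts.

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
The upper bound is Theorem~\ref{strong} with $Z=\emptyset$. For the lower bound, use the constructions with $mn$ and $m\Delta$, filling any unused parts with isolated vertices. The reserve of $G_{k+1}$ is empty, so $\df(r,mn,m\Delta)\ge\lfloor r/(2k+2)\rfloor$.

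The reserve of $G_k$ has size $wm\Delta$. Given $\zeta>0$, fix a packing of $B$ intervals of length $w$ into $c\le(\kappa(w)+\zeta)B$ cells, with $p$ pieces in all. Take $N=\lfloor r/(2kB)\rfloor$ batches of $B$ copies of $G_k$. Group the reserves of each batch according to the packing, scaling the pieces by $m\Delta$ and rounding down. At most $Np$ vertices are left over, and we put them into groups of at most $m\Delta$ vertices. Construction~\ref{c2} then has maximum degree at most $m\Delta$. Hence
\[
\df(r,mn,m\Delta)\ge N(B-c)-\left\lceil\frac{Np}{m\Delta}\right\rceil\ge\left(\frac{1-\kappa(w)}{2k}-\zeta\right)r
\]
for all large $r$ and $m$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
Put $\nu_0=(2q-2+x)/q$. Let $G$ be $r$-partite with parts of size $n$ and maximum degree $\Delta<n/\nu_0$. We must find a partial IT of size $t+1$, and may assume that $\Delta\ge1$. Choose a rational $\nu\le n/\Delta$ slightly larger than $\nu_0$. Then $k=q/2$ and $x<w\le\eps_0$. Blowing up all vertices equally does not change the largest size of a partial IT. After doing so and deleting some vertices, we may assume that the ratio of the part size to the degree bound is exactly $\nu$. By Lemma~\ref{pack},
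\[
\psi\le\max\left\{\frac1{q+2},\frac1{q(1+w)}\right\}<\frac1{q(1+x)}=\frac{r-t}r .
\]
So Theorem~\ref{main} gives a partial IT missing fewer than $r-t$ parts.

Now let $x=1/j$ and $r-t=jc$, so that $r=q(j+1)c$. Put $\Delta=\lceil n/\nu_0\rceil$. The reserve of $G_{q/2}$ has at most $\Delta/j$ vertices. Apply Construction~\ref{c2} to $(j+1)c$ copies of $G_{q/2}$, with each group consisting of $j+1$ whole reserves. The resulting graph has maximum degree at most $\Delta$, and every partial IT misses at least $jc=r-t$ parts. Hence $f(n,r,t+1)\ge(r-1)n-\Delta$.
\end{proof}

All the extremal graphs above are disjoint unions of complete multipartite graphs. So are the multipartite complements of the $t$-colorable graphs used in~\cite{LTZ} when $r$ is much larger than $t$. We conjecture that such unions are asymptotically extremal for every value of $n/\Delta$. Our argument needs the reserves to be small compared with the sides of the bicliques, and it does not reach the intermediate values of $w$. It would also be interesting to find a closed form for $\kappa$.

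\end{document}
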